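\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\mc}{\mathcal}

\title{A short proof of the Aboulker--Matamala--Rochet--Zamora theorem on lines and bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Chv\'atal conjectured that a metric space on $n\ge 2$ points has at least $n$ lines unless some line contains every point. Aboulker, Matamala, Rochet and Zamora proved more for a class of graphs containing the chordal and the distance-hereditary ones: with six exceptions, the number of lines plus the number of bridges is at least $n$. We give a direct, self-contained and computer-free proof of their theorem. It applies to the larger class of graphs with no induced house, hole or domino.
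\end{abstract}

\section{Introduction}

If $n$ points of the plane are not collinear, then they span at least $n$ lines~\cite{E43}. This statement makes sense in any metric space $(V,d)$. For distinct points $a,b,c$, write $[abc]$ if $d(a,b)+d(b,c)=d(a,c)$, and call three points \emph{collinear} if they satisfy this relation in some order. Two distinct points $x,y$ generate the \emph{line}
\[
\ov{xy}=\{x,y\}\cup\{z: x,y,z \text{ are collinear}\},
\]
which is \emph{universal} if it equals $V$. The following conjecture is due to Chen and Chv\'atal~\cite{CC}; see~\cite{survey} for a survey.

\begin{conjecture}\label{conj}
A metric space with $n\ge 2$ points and no universal line has at least $n$ lines.
\end{conjecture}

Much of the work on this problem concerns connected graphs with the shortest-path distance. The conjecture was proved for chordal graphs by Beaudou et al.~\cite{chordal} and for distance-hereditary graphs by Aboulker and Kapadia~\cite{AK}. Aboulker, Matamala, Rochet and Zamora~\cite{AMRZ} found a common extension, Theorem~\ref{th:amrz} below, which also gives information when there is a universal line.

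Later, Aboulker, Beaudou, Matamala and Zamora~\cite{ABMZ} proved Conjecture~\ref{conj} for graphs with no induced house or hole. This does not imply Theorem~\ref{th:amrz}, since it gives no bound in the presence of a universal line. Bounds without that restriction are known for bipartite graphs~\cite{MZ}, locally connected graphs~\cite{MPZ}, and graphs of diameter two~\cite{M} or three~\cite{MV}. None of these classes contains the class of~\cite{AMRZ}.

The only earlier proof of Theorem~\ref{th:amrz} that we know is the original one. It is an induction with separate reductions for bridges, cut-vertices and modules, and it relies on a lemma of~\cite{chordal} and on Dirac's theorem for the chordal case. A reduction may land on one of the six exceptions, so these graphs and a number of their extensions are examined by computer.

We avoid the reductions, and with them the computer checks, by counting lines in the given graph itself. If its complement is connected, we assign a different line or bridge to each vertex. Otherwise all distances are at most two, and the six exceptions come out of a short count. No outside result is needed.

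Several ingredients come from earlier work. Counting the lines through a well-chosen vertex is the method of~\cite{chordal}, and Claim~\ref{c:root} adapts Lemma~1 of that paper, as was done for locally connected graphs in~\cite{MPZ}. Our choice of vertex comes from Jamison and Olariu~\cite{JO}. Lines that meet a module in a single vertex are used in~\cite{AMRZ,M,MPZ}, and so are special cases of the $\binom m2$ lines of Case~2.1.

\section{Statement of the main theorem}

Graphs are finite and simple. For a connected graph $G=(V,E)$, let $\ell(G)$ be its number of distinct lines and $br(G)$ its number of \emph{bridges}, that is, of edges lying on no cycle. As in Conjecture~\ref{conj}, the theorems below concern graphs with $|G|\ge2$ vertices.

For $S\subseteq V$, the set $N(S)$ consists of the vertices of $V\sm S$ with a neighbor in $S$, and $N(v)=N(\{v\})$. We call $S$ \emph{connected} if the induced subgraph $G[S]$ is connected. Two disjoint sets are \emph{complete} to each other if all edges between them are present. A \emph{module} is a set $M$ that is complete to $N(M)$; it is \emph{non-trivial} if $2\le |M|<|G|$. The \emph{co-components} of a graph are the vertex sets of the components of its complement, and a graph with only one co-component is \emph{co-connected}.

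Let $\mc C$ be the class of graphs in which each induced subgraph is chordal, has a cut-vertex, or has a non-trivial module. Let $\mc F$ consist of the complete multipartite graphs
\[
C_4=K_{2,2},\qquad K_{2,3},\qquad W_4=K_{1,2,2},\qquad K_6'=K_{2,2,2},\qquad K_8'=K_{2,2,2,2},
\]
together with the graph $W_4'$ obtained from $K_{2,3}$ by adding an edge inside its larger part.

\begin{theorem}[{\cite[Theorem 2.1]{AMRZ}}]\label{th:amrz}
If $G\in\mc C\sm\mc F$ is connected, then $\ell(G)+br(G)\ge |G|$.
\end{theorem}

We use only one property of $\mc C$. Let $\mc H$ be the class of graphs in which \emph{every cycle of length at least five has at least two chords}. These are also known as the (house, hole, domino)-free graphs. Lemma~\ref{l:class} shows that $\mc C\subseteq\mc H$, so Theorem~\ref{th:amrz} follows from the next statement.

\begin{theorem}\label{th:main}
If $G\in\mc H\sm\mc F$ is connected, then $\ell(G)+br(G)\ge |G|$.
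\end{theorem}

\section{Preliminaries}

The four lemmas of this section do not involve lines, and the graphs in them need not be connected.

\begin{lemma}\label{l:class}
$\mc C\subseteq \mc H$.
\end{lemma}

\begin{proof}
Let $Z$ be a cycle of length at least five together with at most one chord. It is not chordal and has no cut-vertex, so it suffices to show that it has no non-trivial module $M$. If $N(M)$ were a single vertex, this vertex would be a cut-vertex or have degree at least four. Hence $M$ and $N(M)$ are the sides of a complete bipartite subgraph, and both have size at least two. As every $4$-cycle of $Z$ uses the chord, $|M|=|N(M)|=2$ and the chord joins $M$ to $N(M)$. The two vertices of $M$ then have different degrees, which is impossible in a module of size two.
\end{proof}

\begin{lemma}\label{l:sides}
Let $G\in\mc H$, let $A,B$ be disjoint connected sets with no edge between them, and let $x,y$ be distinct vertices of $N(A)\cap N(B)$. Then $x$ and $y$ have a common neighbor in $A$. If they are non-adjacent, they have the same neighbors in $A$.
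\end{lemma}

\begin{proof}
If $x$ and $y$ have the same neighbors in $A$, there is nothing to prove. So assume by symmetry that $A$ meets $N(x)\sm N(y)$. Let $p_0\dots p_k$ be a shortest path in $G[A]$ from $N(x)\sm N(y)$ to $N(y)$; note that $k\ge1$. Let $q_0\dots q_j$ be a shortest path in $G[B]$ from $N(y)$ to $N(x)$. The cycle $xp_0\dots p_kyq_0\dots q_jx$ has length at least five, and by minimality its only possible chords are $xy$ and $xp_k$. So both are edges, which gives both assertions.
\end{proof}

A vertex is \emph{semisimplicial} if it is not an inner vertex of an induced path on four vertices. The next lemma is due to Jamison and Olariu~\cite{JO}. We include a proof, modeled on a standard proof that chordal graphs have simplicial vertices.

\begin{lemma}\label{l:semi}
Every non-empty graph $G\in\mc H$ has a semisimplicial vertex.
\end{lemma}

\begin{proof}
We may assume that $G$ is not complete. Choose a maximal non-empty connected set $A$ such that $M=V\sm(A\cup N(A))$ is non-empty. By maximality, every vertex of $N(A)$ is complete to $M$, so $M$ is a module. By induction, $G[M]$ has a semisimplicial vertex $s$.

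Suppose that $wxsy$ is an induced path of $G$. It does not lie in $M$, and it has no non-trivial module, so it meets $M$ only in $s$. Hence $x,y\in N(A)$ and $w\in A$. This contradicts Lemma~\ref{l:sides} with $B=\{s\}$.
\end{proof}

\begin{lemma}\label{l:module}
Let $s$ be a semisimplicial vertex of a co-connected graph $G$, and let $Q$ be a co-component of $G[N(s)]$. Then $Q$ is a module of $G$, and some vertex $t_Q\notin N(s)\cup\{s\}$ has no neighbor in $Q$.
\end{lemma}

\begin{proof}
The set $(N(s)\cup\{s\})\sm Q$ is complete to $Q$. Suppose that a vertex $w\notin N(s)\cup\{s\}$ has a neighbor $x$ and a non-neighbor $y$ in $Q$. As $G[Q]$ is co-connected, we can choose $x$ and $y$ non-adjacent, and then $wxsy$ is an induced path, a contradiction. So $Q$ is a module. Since $G$ is co-connected, some vertex outside $Q$ is not complete to $Q$, and we take it as $t_Q$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

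Let $G=(V,E)$ be a connected graph in $\mc H$ with $n\ge2$ vertices. There are two parts, according to whether $G$ is co-connected. The graphs of $\mc F$ arise only in the second.

\subsubsection*{Part 1: $G$ is co-connected.}

Fix a semisimplicial vertex $s$, and call $d(s,v)$ the \emph{level} of $v$. A \emph{cluster} is a co-component of $G[N(s)]$ with at least two vertices. For each cluster $Q$, fix $t_Q$ as in Lemma~\ref{l:module}. We assign to every vertex $x$ a line or a bridge $f(x)$, by the first of the following rules that applies. This rule is the \emph{type} of $x$ and of $f(x)$.

\begin{itemize}
\item[(a)] \emph{$x=s$.} If $s$ has degree one, $f(s)$ is the bridge at $s$. Otherwise $f(s)=\ov{ab}$, where $a,b$ are two neighbors of $s$, chosen adjacent if possible.
\item[(b)] \emph{$x$ lies in a cluster $Q$.} Then $f(x)=\ov{xt_Q}$.
\item[(c)] \emph{$x$ is a cut-vertex.} Let $K_x$ be the vertex set of a component of $G-x$ that avoids $s$. If $x$ has only one neighbor $a$ in $K_x$, then $f(x)$ is the bridge $xa$. Otherwise $f(x)=\ov{ab}$, where $a,b$ are two neighbors of $x$ in $K_x$.
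\item[(d)] \emph{$x$ is any other vertex.} Then $f(x)=\ov{sx}$.
\end{itemize}

If $f(x)$ is a bridge, then $x$ is its end of lower level, so no bridge is assigned twice. It remains to show that no line is assigned twice. We use two elementary facts.

\begin{itemize}
\item[(i)] Distinct vertices $u,v,w$ with $d(u,v)\le 2\le d(w,u)=d(w,v)$ are not collinear.
\item[(ii)] A vertex $w$ outside a cluster $Q$ is equidistant from all vertices of $Q$. Indeed, $Q$ is a module, so a shortest path from $w$ to $Q$ can be made to end at any of its vertices.
\end{itemize}

\begin{claim}\label{c:cluster}
A line of type (b) is assigned to only one vertex.
\end{claim}

\begin{proof}
Let $x$ lie in a cluster $Q$. By (i) and (ii), $f(x)\cap Q=\{x\}$. So it suffices to show that, for $y\notin Q$, a line $f(y)$ never meets $Q$ in exactly one vertex. By (ii), a line generated by two vertices outside $Q$ contains all of $Q$ or none of it. This leaves only $f(s)=\ov{ab}$ with, say, $a\in Q$. If $b\in Q$, we are done. Otherwise, take a non-neighbor $a'\ne a$ of $a$ in $Q$. Then $[aba']$, so $a$ and $a'$ both lie on $f(s)$.
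\end{proof}

\begin{claim}\label{c:cut}
A line of type (c) is assigned to only one vertex.
\end{claim}

\begin{proof}
Let $f(x)=\ov{ab}$ be of type (c). A vertex $w\notin K_x\cup\{x\}$ is at distance $d(w,x)+1$ from both $a$ and $b$, so $f(x)\subseteq K_x\cup\{x\}$ by (i). Thus $f(x)$ misses $s$ and contains at most one neighbor of $s$, which distinguishes it from the lines of types (a) and (d). Suppose that $f(x)=f(y)$ for another vertex $y$ of type (c). Then $y$ has two neighbors in $K_x\cup\{x\}$, so $y\in K_x$ and $d(s,y)>d(s,x)$. By symmetry $d(s,x)>d(s,y)$, a contradiction.
\end{proof}

\begin{claim}\label{c:root}
If $x$ is of type (d), then $x$ is the only vertex of its level on $\ov{sx}$. Distinct vertices of type (d) receive distinct lines.
\end{claim}

\begin{proof}
Write $u\preceq v$ if $u$ lies on a shortest path from $s$ to $v$. This is a partial order, in which distinct vertices of the same level are incomparable. As $s$ is semisimplicial, a shortest path with $s$ as an inner vertex has length two, and so its ends lie in a cluster. Hence $[xsu]$ never holds, and $\ov{sx}$ is the set of vertices comparable with $x$. This gives the first assertion.

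Suppose that $\ov{sx}=\ov{sy}$ for distinct $x,y$ of type (d), say with $x\preceq y$. Let $i\geq 1$ be the level of $x$. Let $B$ be the set of vertices of level less than $i$, and let $A$ be the component containing $y$ of the subgraph induced by the levels greater than $i$. Then $x\in N(A)\subseteq N(B)$, and $N(B)$ is the set of vertices of level $i$. Since $x$ is not a cut-vertex, $N(A)$ contains a vertex $u\ne x$. By Lemma~\ref{l:sides}, $x$ and $u$ have a common neighbor $v\in A$, necessarily of level $i+1$. Now $v\in\ov{sx}=\ov{sy}$ and $y$ has level at least $i+1$, so $u\preceq v\preceq y$. Thus $u\in\ov{sy}=\ov{sx}$, contrary to the first assertion.
\end{proof}

\begin{claim}\label{c:s}
If $f(s)=\ov{ab}$ and $x$ is of type (d), then $\ov{ab}\ne\ov{sx}$.
\end{claim}

\begin{proof}
If $a$ and $b$ are adjacent, then $s\notin\ov{ab}$. Otherwise $N(s)$ is independent, so it is a single cluster $Q$, and $t_Q$ has level at least three. By (i) and (ii), $\ov{ab}$ contains all vertices of level two and none of higher level. Also, $x\notin Q$ has level at least two. So if $\ov{ab}=\ov{sx}$, Claim~\ref{c:root} shows that $x$ is the only vertex of level two. Then $x$ separates $s$ from $t_Q$, although it is not a cut-vertex.
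\end{proof}

By Claims~\ref{c:cluster}--\ref{c:s}, no line is assigned twice. Hence $\ell(G)+br(G)\ge n$.

\subsubsection*{Part 2: $G$ is not co-connected.}

Let $m\ge2$ be the number of co-components. They are complete to each other, so all distances are at most two, and
\begin{equation}\label{e:lines}
\ov{xy}=
\begin{cases}
N(x)\,\triangle\, N(y) & \text{if } xy\in E,\\
\{x,y\}\cup (N(x)\cap N(y)) & \text{if } xy\notin E,
\end{cases}
\end{equation}
where $\triangle$ denotes symmetric difference. In particular, a co-component of size two generates the universal line.

Call a co-component $H$ \emph{large} if $|H|\ge3$. The \emph{lines of $H$} are the lines of $G$ generated by two vertices of $H$. By~\eqref{e:lines}, an edge of a large co-component $H$ generates a subset of $H$. A non-edge of $H$ generates a superset of $V\sm H$, and this line is not universal, as otherwise the non-edge would itself be a co-component. So the lines of $H$ are not universal, and an edge and a non-edge of $H$ generate different lines. Moreover, two large co-components have no line in common: such a line meets both, so it comes from a non-edge in each, and then it is universal.

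\begin{claim}\label{c:large}
A large co-component $H$ has at least $|H|$ lines, and at least $|H|+1$ if $|H|\ge4$.
\end{claim}

\begin{proof}
Suppose first that $G[H]$ has an isolated vertex $z$. For $x\in H\sm\{z\}$ we have $\ov{zx}\cap H=\{z,x\}$, which gives $|H|-1$ lines. The pairs in $H\sm\{z\}$ generate at least one more, since their lines miss $z$. If $|H|\ge4$, they generate at least two. Indeed, three vertices generating a single line are collinear, so they include an edge and a non-edge, and these have different lines.

Now suppose that $G[H]$ has no isolated vertex. We find two lines generated by edges of $H$, and $|H|-1$ generated by non-edges.

If all edges of $H$ generate the same line, this line is $H$. Fix $a\in H$. By~\eqref{e:lines}, every neighbor of $a$ in $H$ is then complete to $H\sm N(a)$. This is impossible, since $G[H]$ is co-connected.

For the non-edges, apply Lemmas~\ref{l:semi} and~\ref{l:module} to $G[H]$. They give a vertex $s\in H$ such that every $x\in H\cap N(s)$ has a non-neighbor $t_x$ in $T=H\sm(N(s)\cup\{s\})$. Consider the $|H|-1$ non-edges
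\[
\{s,t\}\quad(t\in T)\qquad\text{and}\qquad\{x,t_x\}\quad(x\in H\cap N(s)).
\]
If two of them generate the same line, then by~\eqref{e:lines} they are disjoint and complete to each other. As both meet $T$, neither contains $s$, so they have the form $\{x,t_x\}$ and $\{y,t_y\}$. But then $s\,x\,t_y\,t_x\,y\,s$ is a $5$-cycle whose only chord is $xy$, a contradiction.
\end{proof}

Let $k$ be the number of vertices outside the large co-components, so that $k\le 2m$. By Claim~\ref{c:large}, the large co-components supply at least $n-k$ non-universal lines. Each of these lines meets either one co-component or all of them.

\medskip
\noindent{\bf Case 2.1:} $m\ge3$.

An edge between two co-components generates a line that meets these two and no other. This gives $\binom m2$ further non-universal lines. If no co-component has size two, then $k\le m\le\binom m2$ and $\ell(G)\ge n$. Otherwise there is also a universal line, so $\ell(G)\ge n-k+\binom m2+1$. This is at least $n$ unless $\binom m2+2\le k\le 2m$, that is, unless $(m,k)$ is $(3,5)$, $(3,6)$ or $(4,8)$. In these cases $G$ is $W_4$, $K_6'$ or $K_8'$, respectively.

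\medskip
\noindent{\bf Case 2.2:} $m=2$.

Let $H,H'$ be the co-components, with $|H|\ge|H'|$. If $|H'|\ge3$, then $k=0$ and we are done. So let $|H'|\le2$. If $|H|\ge4$, Claim~\ref{c:large} gives $|H|+1$ non-universal lines, and there is also a universal line when $|H'|=2$. Hence $\ell(G)\ge n$.

Finally, let $|H|\le3$. Being co-connected, $G[H]$ is either edgeless or an edge plus an isolated vertex. If $|H'|=2$, then $G$ is $C_4$, $K_{2,3}$ or $W_4'$. If $|H'|=1$, then $G$ is either a star, which has a line and $n-1$ bridges, or a triangle with a pendant edge, which has a bridge and, by Claim~\ref{c:large}, at least $3=n-1$ lines.

\medskip
Thus $\ell(G)+br(G)\ge n$ unless $G\in\mc F$. This proves Theorem~\ref{th:main}, and with it Theorem~\ref{th:amrz}. \qed

\end{document}
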